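\documentclass{amsproc}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\JEA}{\operatorname{JEA}}
\newcommand{\GSW}{\operatorname{GSW}}

\begin{document}

\title[Explicit diverging orbits]{Explicit diverging orbits for the
Ehrlich--Aberth and the Weierstrass methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using computer algebra and stable manifolds, Reinke proved that the Jacobi
variant of the Ehrlich--Aberth method and the Gauss--Seidel variant of the
Weierstrass method have orbits that tend to infinity. We reprove both theorems
by writing down such orbits. Each proof rests on one identity that can be
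checked by hand, and the second also covers degree two.
\end{abstract}

\maketitle

\section{Introduction}
The Weierstrass and the Ehrlich--Aberth methods search for all roots of a
polynomial of degree $d$ at once, by iterating a rational self-map of $\C^d$.
Both work very well in practice, but as dynamical systems they can fail in
several ways. One of these has no counterpart for Newton's method: an orbit may
be \emph{diverging}, which means that it is defined for all time and its norm
tends to infinity.

Reinke, Schleicher and Stoll~\cite{RSS} found diverging orbits and attracting
cycles for the Jacobi variant of the Weierstrass method. Reinke~\cite{Reinke}
then found diverging orbits for two further iterations. Recently Grabbel,
Srkalovic and Schleicher~\cite{GSS} gave a computer-assisted proof that the
Ehrlich--Aberth method has attracting cycles of period four in all degrees
$d\geq7$.

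The purpose of this note is to give short proofs of the two main theorems
of~\cite{Reinke}. The second is stated there for $d\geq3$.

\begin{theorem}\label{thm:ea}
In each degree $d\geq4$, some polynomial with distinct roots has diverging
orbits in $\C^d$ under the Jacobi variant of the Ehrlich--Aberth method.
\end{theorem}

\begin{theorem}\label{thm:ws}
In each degree $d\geq2$, all polynomials with distinct roots have diverging
orbits in $\C^d$ under the Gauss--Seidel variant of the Weierstrass method.
\end{theorem}

The proofs in~\cite{Reinke} extend the maps to compactifications of $\C^4$ and
$\C^3$, locate periodic points at infinity, find their eigenvalues by computer
algebra, and apply the stable manifold theorem. We need none of these steps.
For Theorem~\ref{thm:ea} we take a quartic from Reinke's family and observe
that, up to order, vectors of the form $(i,-i,t,-1/t)$ keep this form, with
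growing $t$. For Theorem~\ref{thm:ws} we start from quadratics rather than
cubics. There the update is the subtraction formula for $\coth$, and we get a
diverging orbit in closed form. The passage to higher degrees is the same as
in~\cite{RSS,Reinke}.

Section~\ref{sec:hd} contains the definitions and this passage.
Theorem~\ref{thm:ea} is proved in Section~\ref{sec:ea} and
Theorem~\ref{thm:ws} in Section~\ref{sec:ws}. Reinke's proofs give somewhat
more than the theorems state: an open set of parameters in the family of
quartics and, for cubics, divergence of every coordinate. We recover these
facts in Remark~\ref{rem:family} and Section~\ref{sec:all}, neither of which is
needed for the theorems.

\section{The root-finding methods}\label{sec:hd}
Polynomials are normalized to be monic, and $i=\sqrt{-1}$. Let $p$ have degree
$d$, let $(z_1,\dots,z_d)\in\C^d$ have distinct coordinates, and put
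\[
  q_k(z)=\frac{p(z)}{\prod_{j\neq k}(z-z_j)}.
\]
The \emph{Weierstrass update} and the \emph{Ehrlich--Aberth update} of $z_k$ are
\[
  \W_p\bigl(z_k;(z_j)_{j\neq k}\bigr)=z_k-q_k(z_k),\qquad
  \EA_p\bigl(z_k;(z_j)_{j\neq k}\bigr)=z_k-\frac{q_k(z_k)}{q_k'(z_k)},
\]
where the second requires $q_k'(z_k)\neq0$. If $p(z_k)\neq0$, logarithmic
differentiation shows that the Ehrlich--Aberth update is
\begin{equation}\label{eq:field}
  z_k-\frac1{E_k},\qquad\text{where}\quad
  E_k=\frac{p'(z_k)}{p(z_k)}-\sum_{j\neq k}\frac1{z_k-z_j},
\end{equation}
and that it is defined exactly when $E_k\neq0$.

A step of the \emph{Jacobi variant} computes all $d$ updates from the same
vector. A step of the \emph{Gauss--Seidel variant} overwrites $z_1,\dots,z_d$
in turn, computing each update from the current vector. As in~\cite{Reinke},
$\JEA_p$ is the Jacobi step with the Ehrlich--Aberth update, and $\GSW_p$ is
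the Gauss--Seidel step with the Weierstrass update. An \emph{orbit} is an
infinite forward orbit along which every update is defined.

The following lemma is well known; compare \cite[Lemma~3.5]{RSS} and
\cite[Lemmas~3.12 and~4.5]{Reinke}.

\begin{lemma}[Appending roots]\label{lem:append}
Let $\tilde p(z)=p(z)(z-\alpha_1)\cdots(z-\alpha_m)$ have distinct roots. Take
an orbit of $\JEA_p$ or $\GSW_p$ in which no $\alpha_l$ occurs as a
coordinate. Appending $\alpha_1,\dots,\alpha_m$ to each of its vectors gives an
orbit of $\JEA_{\tilde p}$ or $\GSW_{\tilde p}$, respectively.
\end{lemma}
\begin{proof}
The enlarged vectors have distinct coordinates, also in the middle of a
Gauss--Seidel step. For an old coordinate, the factors $z-\alpha_l$ cancel in
$q_k$, so the update is unchanged. For an appended coordinate, $q_k$ has a
simple zero at $z_k$, so both updates are defined and equal to $z_k$.
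\end{proof}

\section{Ehrlich--Aberth}\label{sec:ea}
\subsection{An invariant family of vectors}
\begin{lemma}\label{lem:ea}
Let $p(z)=z^4+\frac32z^2+1$. For every real $t>0$,
\[
  \JEA_p\Bigl(i,\,-i,\,t,\,-\frac1t\Bigr)
  =\Bigl(-i,\,i,\,-\frac1{h(t)},\,h(t)\Bigr),
  \qquad\text{where}\quad h(t)=\frac{2t^5+5t^3}{5t^2+2}.
\]
\end{lemma}
\begin{proof}
The four coordinates are distinct, and none is a root of $p$, so we may
use~\eqref{eq:field}. We have $p(i)=\frac12$, $p'(i)=-i$ and
$\frac1{i-t}+\frac1{i+1/t}=\frac{1+it}{i-t}=-i$. Hence
\[
  E_1=-2i-\frac1{2i}+i=\frac1{2i},
\]
and $i$ is updated to $i-2i=-i$. By complex conjugation, $-i$ is updated
to~$i$.

Now let $z_k=x$ be either of the two real coordinates. The other coordinates
are $\pm i$ and $-1/x$, so
\[
  E_k=\frac{8x^3+6x}{2x^4+3x^2+2}-\frac{2x}{x^2+1}-\frac{x}{x^2+1}
     =\frac{2x^5+5x^3}{2x^6+5x^4+5x^2+2}\neq0 .
\]
Thus $1/E_k=x+1/h(x)$, and $x$ is updated to $-1/h(x)$. Finally,
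$-1/h(-1/t)=h(t)$.
\end{proof}

\subsection{Diverging orbits for Jacobi Ehrlich--Aberth}
\begin{proof}[Proof of Theorem~\ref{thm:ea}]
Let $p$ and $h$ be as in Lemma~\ref{lem:ea}. Choose any $t_0>1$ and put
$t_{n+1}=h(t_n)$. Since
\[
  h(t)-t=\frac{2t(t^4-1)}{5t^2+2}>0\qquad\text{for }t>1,
\]
the sequence $(t_n)$ increases and has no finite limit. The map $\JEA_p$
commutes with permutations of the coordinates, so by Lemma~\ref{lem:ea} the
$n$-th iterate of $(i,-i,t_0,-1/t_0)$ is defined and is a permutation of
$(i,-i,t_n,-1/t_n)$. This orbit diverges.

The roots of $p$ are given by $z^2=(-3\pm i\sqrt7)/4$, so they are four
distinct points of the unit circle. For $d>4$, use Lemma~\ref{lem:append} to
append the roots $2i,3i,\dots,(d-3)i$.
\end{proof}

\begin{remark}\label{rem:family}
For $p(z)=z^4+az^2+1$ with $a\neq\pm2$, the same computation gives the identity
of Lemma~\ref{lem:ea}, for all but finitely many $t\in\C$, with
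\[
  h(t)=\frac{t^5+(4-a)t^3+(2a-3)t}{(2a-3)t^4+(4-a)t^2+1}.
\]
This map fixes $\infty$ with multiplier $2a-3$, so there are diverging orbits
whenever $|2a-3|<1$. Up to scaling, these are the quartics
$(z^2-1)(z^2-\lambda^4)$ of \cite[Proposition~3.11]{Reinke}, with
$a=\lambda^2+\lambda^{-2}$. Our orbits approach the two-cycle found there, and
$2a-3$ is the last of the four eigenvalues computed there. Reinke perturbs the
parameter at which this eigenvalue vanishes; we use that parameter itself.
\end{remark}

\section{Weierstrass}\label{sec:ws}
\subsection{Quadratic polynomials}
\begin{lemma}\label{lem:ws}
Let $p(z)=(z-b)^2-c^2$ with $c\neq0$, and put $x(s)=b+c\coth s$. For real
$s>u>0$,
\[
  \W_p\bigl(x(s);x(u)\bigr)=x(s-u).
\]
\end{lemma}
\begin{proof}
The numbers $X=\coth s$ and $Y=\coth u$ are different, and the left side is
\[
  b+c\Bigl(X-\frac{X^2-1}{X-Y}\Bigr)=b+c\,\frac{XY-1}{Y-X}=b+c\coth(s-u).
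  \qedhere
\]
\end{proof}

\subsection{Diverging orbits for Gauss--Seidel Weierstrass}
\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Write two of the roots of the given polynomial as $b\pm c$, and let $p$ and
$x(s)$ be as in Lemma~\ref{lem:ws}. Put $\rho=(\sqrt5-1)/2$ and
$x_n=x(\rho^n)$. Since $\rho^n-\rho^{n+1}=\rho^{n+2}$, the lemma gives
$\W_p(x_n;x_{n+1})=x_{n+2}$ for all $n$. So a step of $\GSW_p$ consists of the
two updates
\[
  (x_n,x_{n+1})\longmapsto(x_{n+2},x_{n+1})\longmapsto(x_{n+2},x_{n+3}).
\]
As $\rho^n\to0$, we have $|x_n|\to\infty$. Hence the orbit of $(x_N,x_{N+1})$
diverges, and for large $N$ it avoids the remaining $d-2$ roots. Append these
by Lemma~\ref{lem:append}.
\end{proof}

\begin{remark}
The cotangent substitution is known to turn the secant method for a quadratic
into the Fibonacci recursion; see \cite{Rhouma} and \cite[Section~4.2]{LC}.
Lemma~\ref{lem:ws} says that for quadratics the Gauss--Seidel Weierstrass
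method is the secant method run backwards. The number $\rho^2$ also appears in
the proof of \cite[Lemma~4.2]{Reinke}, as a root of a factor
$\lambda^2-3\lambda+1$ that is set aside there.
\end{remark}

\subsection{A complement: divergence of every coordinate}\label{sec:all}
Both theorems are now proved. Two coordinates tend to infinity in the orbits
above, and three do in those of \cite[Proposition~4.4]{Reinke}. With the
implicit function theorem one can have all $d$, even if there are multiple
roots. As in \cite{Yamagishi,RSS,Reinke}, we regard $z^d$ as the model for
large vectors, and we treat the updates as a single recursion as in
\cite[Remark~2.1]{Reinke}.

\begin{proposition}
For any $p$ of degree $d\geq2$, there is an orbit of $\GSW_p$ along which all
coordinates tend to infinity.
\end{proposition}
\begin{proof}
It suffices to find a sequence $x_n\to\infty$ with
\begin{equation}\label{eq:rec}
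  \prod_{j=1}^d(x_n-x_{n+j})=p(x_n)\qquad(n\geq0).
\end{equation}
Indeed, for large $n$ the right side is nonzero, so $x_n,\dots,x_{n+d}$ are
distinct and $x_{n+d}=\W_p(x_n;x_{n+1},\dots,x_{n+d-1})$. Cutting a tail of the
sequence into blocks of length $d$ then gives the orbit.

For $p(z)=z^d$, the sequence $r^n$ solves~\eqref{eq:rec} if
$\prod_{j=1}^d(1-r^j)=1$. This product begins with $1-r-r^2$ and ends with
$\pm(r^M-r^{M-1})$, where $M=d(d+1)/2$. So the nonzero solutions $r$, counted
with multiplicity, have product $\pm1$ and sum $1$, and their reciprocals have
sum $-1$. The two sums are not conjugate, so the solutions do not all lie on
the unit circle. In view of their product, we can fix one with $|r|>1$.

For general $p$, let $p^*(w)=w^dp(1/w)$ and substitute
$x_n=\varepsilon^{-1}r^ne^{v_n}$. Then \eqref{eq:rec} becomes
\[
  \Phi(\varepsilon,v)_n:=\prod_{j=1}^d\bigl(1-r^je^{v_{n+j}-v_n}\bigr)
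  -p^*\bigl(\varepsilon r^{-n}e^{-v_n}\bigr)=0 .
\]
Choose $\theta\in(1/|r|,1)$ different from the moduli of the zeros of
$L(s)=\sum_{j=1}^d\frac{r^j}{r^j-1}(s^j-1)$. Let $B$ be the Banach algebra of
sequences with finite norm $\sup_{n\geq0}\theta^{-n}|v_n|$, and let
$(Sv)_n=v_{n+1}$. Then $\Phi(\varepsilon,v)$ is an entire function, without
constant term, of the elements $(\varepsilon r^{-n})_n,v,Sv,\dots,S^dv$ of $B$.
So $\Phi\colon\C\times B\to B$ is holomorphic, with $\Phi(0,0)=0$ and
$D_v\Phi(0,0)=L(S)$. Each linear factor $S-\mu$ of $L(S)$ has a bounded right
inverse, which sends $w$ to the sequence with $n$-th term
\[
  \sum_{0\leq k<n}\mu^{n-1-k}w_k\quad\text{if }|\mu|<\theta,\qquad
  -\sum_{k\geq n}\mu^{n-1-k}w_k\quad\text{if }|\mu|>\theta .
\]
Hence $L(S)$ has a bounded right inverse $T$. The implicit function theorem,
applied to $(\varepsilon,w)\mapsto\Phi(\varepsilon,Tw)$, gives a solution
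$v\in B$ for each small $\varepsilon\neq0$. Since $v_n\to0$, we have
$x_n\to\infty$.
\end{proof}

\section{Outlook}
Our proof of Theorem~\ref{thm:ea} depends on the symmetry of the quartic, and
it says nothing about cubics or about generic polynomials. It is also natural
to ask for explicit diverging orbits of the Gauss--Seidel variant of the
Ehrlich--Aberth method, the case proposed at the end of~\cite{Reinke}. The
argument for Theorem~\ref{thm:ws} does not carry over. In the notation of
Lemma~\ref{lem:ws} one has $\EA_p(x(s);x(u))=x(2s-u)$, and no nonzero solution
of $s_{n+2}=2s_n-s_{n+1}$ tends to zero.

\end{document}
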